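# Convergence of the Higher-Order Tensor Renormalization Group to a Doubled Corner Spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ueda, Okunishi and Nishino argued, and observed numerically for the Ising model, that the entanglement spectrum of the higher-order tensor renormalization group (HOTRG) approaches a doubled corner transfer matrix spectrum. We prove this for the truncated algorithm itself, for mirror-symmetric vertex models that need not be integrable. In a single off-critical phase, and for every sufficiently large fixed cutoff $D$, the iteration converges to a corner double line (CDL) tensor with spectrum proportional to $\Lambda_D^2\otimes\Lambda_D^2$. Here $\Lambda_D$ has at most $\sqrt D$ eigenvalues and tends to the corner spectrum of the lattice model as $D\to\infty$. Without a cutoff, we also prove convergence when phases coexist. Finally, for every finite cutoff and at every temperature, the iteration approaches direct sums of CDL tensors if and only if its discarded weight tends to zero.

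## I. INTRODUCTION

A numerical real-space renormalization group (RG) keeps the dominant eigenvectors of a reduced density matrix, so the spectrum of that matrix decides what a given cutoff can achieve. For the density matrix RG [1] in a gapped phase, this spectrum is governed by Baxter's corner transfer matrix (CTM) [2,3].

The tensor RG [4] and its higher-order version, HOTRG [5], build the density matrix from a finite block. Levin noticed that corner double line (CDL) tensors are fixed points of the tensor RG; see Ref. [6]. Ueda, Okunishi and Nishino [7] proposed that HOTRG flows to such a tensor, with a CTM at each corner, and deduced the doubled spectrum $\Omega^*\propto\Lambda^2\otimes\Lambda^2$. Their evidence was a decoupling argument and Ising calculations. They also saw the CDL form emerge at the critical temperature when the cutoff is finite.

Much later work aims to remove the CDL structure [8]. The rigorous tensor RG of Kennedy, Rychkov and Ebel [9–11] uses disentanglers for this purpose. It involves no truncation and applies near the high- and low-temperature fixed points. In one dimension, fixed points of matrix product states have been classified [12,13], and the doubled spectrum of a long interval is known exactly for the XY chain [14]. We know of no earlier proof that HOTRG converges.

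The cutoff is the main obstacle. The $D$ largest eigenvalues of $\Lambda^2\otimes\Lambda^2$ do not in general form a product set, so truncation destroys the CDL form. Moreover, CDL perturbations are marginal [9], and the errors of infinitely many steps could accumulate. We show that they do not. Each truncation lowers the norm of a $2\times2$ block, and the total decrease dominates all the errors once $D$ is large.

Section II sets up the iteration. Section III characterizes the flows that approach CDL tensors (Theorem 1). Section IV treats off-critical models without a cutoff (Theorem 2), and Sec. V proves the main result, convergence at fixed cutoff (Theorem 3). Section VI discusses criticality. The appendices contain the one-step estimates and verify our hypothesis for the Potts and Ising models.

## II. HOTRG AND ITS TRANSFER MAPS

A vertex $T_{xx'yy'}$ has left, right, top and bottom indices. Horizontal links take values in a Hilbert space $H$ and vertical links in a Hilbert space $V$. We write
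$$T=\sum_{y,y'}A^{yy'}\otimes|y\rangle\langle y'|\ \in\ \mathcal B_2(H)\otimes\mathcal B_2(V),$$
where $\mathcal B_2$ denotes the Hilbert–Schmidt operators. The Euclidean norm of a vertex is $\|T\|$, and Schatten norms of operators are $\|\cdot\|_p$. A *gauge transformation* is a unitary change of basis in $H$ and $V$, possibly adding or removing unused directions.

We call $T$ *mirror symmetric* if there are antiunitary involutions $\theta$ on $H$ and $\theta'$ on $V$ such that $T$ is invariant under both maps
$$a\otimes b\mapsto\theta a\theta\otimes b^\dagger,\qquad a\otimes b\mapsto a^\dagger\otimes\theta'b\theta'.$$
Real weights symmetric under $x\leftrightarrow x'$ and under $y\leftrightarrow y'$, as in Ref. [7], have this property. Rectangular blocks inherit it. Throughout, the initial vertex $W$ is nonzero, mirror symmetric and finite dimensional.

Define
$$E_T(X)=\sum_{y,y'}A^{yy'}XA^{yy'\dagger},$$
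and define $F_T$ in the same way with $H$ and $V$ exchanged. These maps are completely positive. For mirror-symmetric $T$ they are self-adjoint on $\mathcal B_2$. Then $E_T(1)$ is the reduced density matrix of either horizontal leg, and $F_T(1)$ is that of either vertical leg.

Let $J_T$ be the reduced density matrix of the two horizontal legs together, and $\tilde J_T$ that of the two vertical legs. They have the same nonzero eigenvalues, listed in decreasing order as $j(T)$, with sum $\|T\|^2$. The entries of $J_T$ are those of $E_T$ rearranged. For example, $E_T=|\psi\rangle\langle\psi|$ corresponds to $J_T=\psi\otimes\bar\psi$. Hence
$$\|E_T\|_2=\|J_T\|_2=\|\tilde J_T\|_2=\|F_T\|_2 . \tag{1}$$

Let $T^{a,b}$ be the block of $a$ columns and $b$ rows. Put $E_b=E_{T^{1,b}}$ and $F_a=F_{T^{a,1}}$. Then $E_{T^{a,b}}=E_b^a$ and $F_{T^{a,b}}=F_a^b$. The map $E_b$ is the transfer matrix of a ring of $2b$ sites, and the torus partition function is
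$$Z(2a,2b)=\operatorname{Tr}E_b^{2a}=\operatorname{Tr}F_a^{2b}. \tag{2}$$
Our use of Eq. (2) to pass information between the two directions is related to the purity bootstrap of Refs. [15,16].

One HOTRG step starts from $T=T_k$, where $T_0=W$, and forms
$$M=T^{1,2},\qquad \rho=E_M(1).$$
The eigenvalues $\Omega^{(k)}$ of $\rho$ are the entanglement spectrum of Ref. [7]. Let $P$ project on the $D$ leading eigenvectors, and put $Q=1-P$. Ties are broken so that $P$ respects the mirror symmetry. The vertex $T_{k+1}$ is $M$ with $P$ on both horizontal legs, rescaled, and with $H$ and $V$ exchanged. The discarded weight is
$$\delta_k=\operatorname{Tr}(Q\rho)/\operatorname{Tr}\rho .$$
The new vertex is nonzero whenever $\delta_k<1/2$. In Theorem 1 we assume that it never vanishes.

## III. FIXED POINTS AND THE DOUBLED SPECTRUM

Let $\Lambda=\operatorname{diag}(\lambda_1\ge\lambda_2\ge\cdots>0)$ act on a space $\mathcal K$, with $\operatorname{Tr}\Lambda^4=1$ and $\operatorname{Tr}\Lambda^2<\infty$. The CDL tensor $\mathcal C(\Lambda)$ has $H=V=\mathcal K\otimes\mathcal K$ and
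$$A^{(ij),(kl)}=\lambda_i\lambda_j\lambda_k\lambda_l\,|i\rangle\langle j|\otimes|k\rangle\langle l| . \tag{3}$$
A *CDL sum* is a direct sum $\bigoplus_{s=1}^r\mathcal C(\Lambda_s)$. Contracting two copies shows that it is a fixed point up to gauge, with spectrum
$$\Omega^*=\bigoplus_{s=1}^r(\operatorname{Tr}\Lambda_s^2)^2\ \Lambda_s^2\otimes\Lambda_s^2 . \tag{4}$$
For $r=1$ this is the doubling of Ref. [7]. The following lemma recognizes CDL sums from their transfer maps. Its second step uses the interaction-algebra idea of Ref. [17].

**Lemma 1.** *Let $T\ne0$ be mirror symmetric with $\|T\|<\infty$, and let $M=T^{1,2}$. If $E_T$, $F_T$ and $E_M$ are orthogonal projectors, then $M$ is gauge equivalent to a CDL sum with $r=\operatorname{Tr}E_T^2$ terms.*

*Proof. Step 1: separation of sectors.* Remove unused directions, so that $\varrho=E_T(1)$ is injective. Define $\Phi$ by
$$\varrho^{1/2}\Phi(X)\varrho^{1/2}=E_T(\varrho^{1/2}X\varrho^{1/2}).$$
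This map is normal, unital, completely positive, idempotent and of finite rank. It preserves the faithful functional $\operatorname{Tr}(\varrho^2\,\cdot)$. By the Kadison–Schwarz inequality its range is a $*$-algebra, and $\Phi$ is a conditional expectation onto it [18]. The standard form of such an expectation gives $H=\bigoplus_s\mathbb C^{n_s}\otimes H_s$ and
$$E_T(X)=\bigoplus_s\operatorname{Tr}_{H_s}\!\big[(1\otimes\psi_s)X_{ss}\big]\otimes\psi_s ,$$
where $\psi_s>0$ and $\|\psi_s\|_2=1$. Thus $r=\sum_s n_s^2$, and the matrices $A^{yy'}=\bigoplus_s1\otimes A_s^{yy'}$ span a dense subspace of $\bigoplus_s1\otimes\mathcal B_2(H_s)$.

Conjugation by $\theta$ preserves this span. It therefore permutes the sectors, $s\mapsto\bar s$, with $n_{\bar s}=n_s$. Let $T_s$ be the vertex with matrices $A_s^{yy'}$, and let $V_s$ be the support of its top leg. Its bottom leg has support $V_{\bar s}$. The vertex $M_{st}$ obtained by placing $T_s$ on top of $T_t$ vanishes exactly when $V_{\bar s}\perp V_t$.

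By Eq. (1), $\operatorname{rank}E_M=\|F_T^2\|_2^2=r$. Restricting $E_M$ to its diagonal blocks gives
$$\sum_s n_s^2=r\ \ge\sum_{M_{st}\ne0}n_s^2n_t^2 .$$
Every $M_{s\bar s}$ is nonzero. Hence all $n_s=1$, the spaces $V_s$ are mutually orthogonal, and each $E_{M_{s\bar s}}$ has rank one.

The map $F_T$ sends $\mathcal B_2(V_{\bar s})$ nontrivially into $\mathcal B_2(V_s)$. Since $F_T\ge0$, this forces $\bar s=s$. Therefore $T=\bigoplus_sT_s$, and counting ranks shows that each $F_{T_s}$ has rank one. We may now assume $r=1$.

*Step 2: separation of corners.* Write $F_T=|\sigma\rangle\langle\sigma|$ and diagonalize $\sigma>0$. The operators
$$e^{yy'}=A^{yy'}/\sqrt{\sigma_y\sigma_{y'}}$$
are then orthonormal. They are complete because $J_T$ is injective. They identify $\mathcal B_2(H)$ with a tensor product $V_+\otimes V_-$ through $e^{yy'}=|y\rangle|y'\rangle$. The matrices of $M$ become
$$\sum_{y'}A^{yy'}\otimes A^{y'y''}=\sqrt{\sigma_y\sigma_{y''}}\ |y\rangle\otimes|\hat\sigma\rangle\otimes|y''\rangle ,\qquad |\hat\sigma\rangle=\sum_{y'}\sigma_{y'}|y'\rangle|y'\rangle .$$
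Since $E_M$ has rank one, their closed span is $\mathcal B_2(\operatorname{ran}P_0)$ for a projector $P_0$ on $H\otimes H$. Consequently,
$$P_0\otimes\bar P_0=1\otimes|\hat\sigma\rangle\langle\hat\sigma|\otimes1 .$$

Let $\mathcal S\subset\mathcal B(H)$ be the weak-$*$ closed span of the partial matrix elements of $P_0$ in its second factor. Take partial matrix elements of the last identity in the second copy of $\mathcal B_2(H)$. This gives
$$\mathcal S\,\bar\otimes\,\bar{\mathcal S}=1\otimes\mathcal B(V_-).$$
The space $\mathcal S$ is closed under adjoints. Applying normal functionals to the second factor of $1\otimes1$, and of $(a\otimes c)(b\otimes c)$ with $c=c^\dagger\neq0$, shows that it is a unital algebra.

A tensor product of von Neumann algebras is a type I factor only if both algebras are [19]. Thus $H=\mathcal K\otimes\mathcal K'$ and $\mathcal S=1\otimes\mathcal B(\mathcal K')$. It follows that $e^{yy'}=u_y\otimes v_{y'}$, for orthonormal bases $u_y$ of $\mathcal B_2(\mathcal K)$ and $v_y$ of $\mathcal B_2(\mathcal K')$.

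The matrices of $M$ are now multiples of $u_y\otimes G\otimes v_{y''}$, where $G=\sum_y\sigma_yv_y\otimes u_y$. Their closed span contains rank-one projectors, so $G=e^{i\phi}|g\rangle\langle g|$ for a unit vector $g$. Take a Schmidt decomposition $g=\sum_i\lambda_i^2|i\rangle|i\rangle$, and compare the two resulting Schmidt decompositions of $G$. After a unitary change of basis in $V$ we have
$$y=(i,j),\quad \sigma_y=\lambda_i^2\lambda_j^2,\quad u_y=|i\rangle\langle j|,\quad v_y=e^{i\phi}|i\rangle\langle j| .$$
Hence $T=e^{i\phi}\mathcal C(\Lambda)$. The relation $\theta A^{yy}\theta=A^{yy}$ for $y=(1,1)$ makes $e^{i\phi}$ real, and the sign disappears in $M$. ∎

**Theorem 1.** *Let $D<\infty$, and normalize $\|T_k\|=1$. Then $\delta_k\to0$ if and only if every limit point of $T_k$ is a CDL sum, up to gauge and a positive factor. In that case all limit points have the same number $r$ of terms, and $\sum_s(\operatorname{rank}\Lambda_s)^2\le D$.*

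*Proof.* For a CDL sum with link dimension at most $D$, Eq. (4) has rank at most $D$. Continuity and compactness give the "if" part.

Suppose $\delta_k\to0$. Every subsequence has a further subsequence along which $T_{k+n}\to S_n$ for all $n\in\mathbb Z$, and along which the isometries and involutions also converge. We have $\|M\|^2=\operatorname{Tr}[F_T(1)^2]\ge1/D$. So $S_{n+1}$ arises from $S_n$ by a step that discards nothing.

For any $S_n$, the blocks $S_n^{a,a}$ with $a$ a power of two therefore have effective link dimension at most $D$. Its maps $E_b$ and $F_a$, being self-adjoint, have rank at most $D^2$ when $a,b$ are powers of two. Equation (2) gives
$$\Big|\tfrac1b\log\|E_b\|_\infty-\tfrac1a\log\|F_a\|_\infty\Big|\le\frac{\log D}{ab}.$$
Letting $a$ or $b$ tend to infinity shows that all these quantities are equal. We can thus rescale the $S_n$ so that $\|E_{S_n}\|_\infty=\|F_{S_n}\|_\infty=1$ and no factor arises in a step.

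Consider the continuous, scale-invariant function $\zeta(T)=\operatorname{Tr}F_T^2/\|F_T\|_\infty^2$. By Eq. (1),
$$\zeta(S_{n+1})=\operatorname{Tr}F_{S_n}^4\le\operatorname{Tr}F_{S_n}^2=\zeta(S_n).$$
Equality means that $F_{S_n}^2$ is a projector, and then $\zeta(S_n)$ is an integer.

If $\zeta(T_k)$ did not converge, it would cross some noninteger value $t$ upward infinitely often. A limit along these crossings would satisfy $\zeta(S_0)\le t\le\zeta(S_1)$, which is impossible. Hence $\zeta(T_k)$ converges to an integer $r$, and every $F_{S_n}^2$ is a projector.

Since $S_n$ is a $2\times2$ block of $S_{n-2}$, both its transfer maps are positive. It follows that $F_{S_n}$, $E_{S_n}\cong F_{S_{n-1}}^2$ and $E_{S_n^{1,2}}\cong F_{S_{n+1}}$ are projectors. Apply Lemma 1 to $S_{-1}$. ∎

## IV. OFF-CRITICAL REGION WITHOUT A CUTOFF

In this section $E_h$, $F_w$ and $Z$ refer to $W$. If the link dimensions are at most $d$, Eq. (2) gives
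$$\|E_h\|_\infty^{1/h}\ge d^{-1/w}\|F_w\|_\infty^{1/w},$$
and the same with the directions exchanged. Both sequences therefore converge to their common infimum $z^2>0$, where $z$ is the partition function per site. Normalize $W$ so that $z=1$.

The Casimir energy at scale $2^n$, in units of the inverse length, is measured by
$$c_n=2^n\log\max\big(\|E_{2^n}\|_\infty,\|F_{2^n}\|_\infty\big)\ge0 .$$
Our off-critical hypothesis is
$$\sum_nc_n<\infty . \tag{C}$$
Appendix B verifies it for the $q$-state Potts ferromagnet at every noncritical temperature, and for the Ising ferromagnet in a nonzero field at every temperature.

**Theorem 2.** *Assume (C) and let $D=\infty$. Then $Z(2^n,2^n)$ tends to an integer $r$. Up to gauge, $T_k$ converges in norm to a CDL sum with $r$ terms. In particular, $\Omega^{(k)}$ converges in $\ell^1$ to Eq. (4).*

*Proof.* Consider blocks $W^{w,h}$ with $w,h\ge8$ powers of two. Call a quantity *summable* if its absolute values have a finite sum over these blocks in every bounded range of aspect ratios.

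*Norms.* We have $\|W^{w,h}\|^2=\langle1,E_h^w(1)\rangle$ and $E_h^w\ge0$. Doubling $w$ multiplies this by at most $\|E_h\|_\infty^w$, whose logarithm is summable. The same argument applies to doubling $h$, and to $Z(w,h)$.

Thus $\|W^{w,h}\|$ and $Z(w,h)$ are bounded at bounded aspect ratio. The sequence $Z(2^n,2^n)\ge1$ has bounded variation, because its positive increments are summable. Any other torus lies on a doubling path between two square tori of comparable size. Hence $Z(w,h)-Z(2w,h)$ is summable, as is its vertical analogue.

*Spectra.* Put $G=E_h^w$ and $G_0=E_h^{w/4}$. Then
$$G^2-G=G_0YG_0,\qquad Y=G_0^6-G_0^2 .$$
Let $x_i\le x_{\max}$ be the eigenvalues of $G_0^2$, with $x_{\max}\ge1$ the largest. Then
$$\|Y\|_1=\sum_ix_i|1-x_i^2|\le(1+x_{\max})\big[Z(\tfrac w2,2h)-Z(w,2h)+2(x_{\max}-1)Z(\tfrac w2,2h)\big].$$
This is summable, so $\|G^2-G\|_2\to0$.

Write $J[Y]$ for the rearrangement of $Y$ used in Sec. II. Regard $W^{w/4,h}$ as a Hilbert–Schmidt operator from one horizontal leg to its other three legs. Then $J[G_0YG_0]$ is a partial trace of $J[Y]$ conjugated by two such operators. Therefore
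$$\|J[G^2]-J[G]\|_1\le\|W^{w/4,h}\|^4\,\|Y\|_2 .$$
By Mirsky's inequality [20], $\|j(W^{2w,h})-j(W^{w,h})\|_1$ is summable. The same holds vertically. All the lists $j(W^{w,h})$ thus converge in $\ell^1$ to one list $j_*$.

*Compactness.* The left-leg density matrix of $W^{w,h}$ is $E_X(E_X(1))$, where $X=W^{w/2,h}$. Keep only the $m$ leading eigenvectors of $J_X$ as Kraus operators, and only the $m$ leading eigenvalues of $E_X(1)$. The result has rank at most $m^2$. The remainder is positive, with trace at most
$$\|X\|^2\sum_{i>m}j_i(X)+\|X\|^4/m .$$
This tends to zero uniformly as $m\to\infty$, and the vertical legs obey the same bound.

In the gauge where the leg density matrices are diagonal and decreasing, $T_k$ is therefore precompact. The involutions commute with these matrices, so they converge on the support along subsequences. Every limit point is mirror symmetric and satisfies the hypotheses of Lemma 1. It is also the two-block contraction of another limit point. Hence it is a CDL sum with $r=\lim Z(2^n,2^n)$ terms.

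*Uniqueness.* Every limit point is a fixed point, so the distance between consecutive gauge classes tends to zero. The limit set is therefore connected.

For each limit point, $j_*=\bigcup_s(\Lambda_s^2)^{\otimes4}$. Thus each $\lambda_{s,i}$ lies in the countable set $j_*^{1/8}\cup\{0\}$. Also $\lambda_{s,1}^6\lambda_{s,i}^2\le j_{*i}$, with $\lambda_{s,1}$ bounded below. The tuples $(\Lambda_1,\dots,\Lambda_r)$ that occur therefore form a compact, totally disconnected set. A CDL sum determines its tuple up to order, so the limit set is a finite quotient of this set. Being connected, it is a single point. ∎

The matrices $\Lambda_s$ are CTM spectra in the literal sense. Close the right and bottom legs of Eq. (3) with the vector $|1,1\rangle$. The remaining matrix, from the top leg to the left leg, has singular values proportional to $\Lambda$. By norm convergence, $\Lambda_s$ is thus the limiting spectrum of an $L\times L$ quadrant of the original lattice, with suitable boundary vectors on its two outer sides. Appendix B identifies the zero-field Ising spectrum explicitly.

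## V. OFF-CRITICAL REGION AT FIXED CUTOFF

**Theorem 3.** *Assume (C) with $r=1$, and let $\Lambda$ be the corner spectrum of Theorem 2. There is a $D_0$ such that, for every fixed $D\ge D_0$:*

1. *The discarded weight $\delta_k$ tends to zero.*
2. *Up to gauge and normalization, $T_k$ converges to a tensor $\mathcal C(\Lambda_D)$ with $\operatorname{rank}\Lambda_D\le\sqrt D$. Hence*
$$\Omega^{(k)}\longrightarrow(\operatorname{Tr}\Lambda_D^2)^2\ \Lambda_D^2\otimes\Lambda_D^2 .$$

*Moreover, $\|\Lambda_D^2-\Lambda^2\|_1\to0$ as $D\to\infty$.*

We first describe one step. For the current vertex $T$, set
$$M=T^{1,2},\quad N=T^{2,2},\quad B=T^{2,4},\quad E=E_2,\quad F=F_2 .$$
Normalize every iterate so that $\operatorname{Tr}E^4=\operatorname{Tr}F^4=1$. By the Perron–Frobenius theorem for positive maps,
$$E=\lambda|\psi\rangle\langle\psi|+R_E,\qquad F=\lambda'|\varphi\rangle\langle\varphi|+R_F ,$$
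where $\lambda,\lambda'$ are the operator norms and $\psi,\varphi\ge0$ are unit eigenvectors. Put
$$\alpha=\|R_E\|_2,\qquad\beta=\|R_F\|_2 .$$

Let $Q_L$ denote $Q$ acting on the left leg of $N$. We measure the truncation in four ways:
$$\nu=\|Q\rho\|_2,\quad \eta=\|Q_LJ_NQ_L\|_2,\quad \chi=\|Q_LJ_N\|_2^2,\quad g=\|Q_L^{\rm up}B\|^2 .$$
In the last expression, $Q$ acts on the left leg of the upper copy of $N$ in $B$.

For a CDL tensor, $\eta^2$ and $\chi$ sum $\lambda_i^4\lambda_j^4$ over the discarded pairs, whereas $g$ sums $\lambda_i^2\lambda_j^4$. Thus $g$ is much the larger when $D$ is large. The next lemma extends this comparison to the actual iterates. A subscript $+$ denotes the next step.

**Lemma 2.** *Given $\Gamma$, let $\epsilon>0$ be sufficiently small. Suppose that $\|M\|^2,\|N\|^2\le\Gamma$, that $\alpha,\beta\le\epsilon$, and that $D\ge1/\epsilon$. Put $\kappa=\eta+\nu^2+\beta$ and $\ell=\chi+\alpha^2+\beta^2$. Then $\nu^2\le\Gamma^2/D$, and the following hold with constants depending only on $\Gamma$:*
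$$\eta\lesssim D^{-1/8}\sqrt g+\beta^2, \tag{5}$$
$$\alpha_+\lesssim\eta+\nu^2+\beta^2,\qquad\beta_+\lesssim\alpha+\beta^2, \tag{6}$$
$$\nu_+\lesssim\eta_++\kappa,\qquad \chi_+\lesssim(\eta_++\kappa)^2+\sqrt g\,(\eta_++\kappa)+\nu^2, \tag{7}$$
$$\|N_+\|^2\le\|N\|^2-g+O(\ell),\qquad\|M_+\|^2\le\|N\|^2+O(\ell), \tag{8}$$
$$\sum_i\big|j_i(N_+)^2-j_i(N)^2\big|\lesssim\ell . \tag{9}$$

The proof is in Appendix A. It is essential that the constants do not depend on $D$.

*Proof of Theorem 3.* Take $\Gamma=(\operatorname{Tr}\Lambda^2)^4+2$ and fix $\epsilon$ small. Let $\epsilon_0\ll\epsilon$. By Theorem 2, the untruncated flow has a step $k_0$ at which $\alpha,\beta\le\epsilon_0$ and $\|M\|^2,\|N\|^2\le\Gamma-1$. Choose $D$ so large that $Q=0$ up to and including that step.

Suppose that the hypotheses of Lemma 2 hold for $k_0\le k\le n$. Write $[\,\cdot\,]$ for the $\ell^2$ norm over these steps, and put $\mathcal G=\sum_{k=k_0}^ng_k$. Equations (5)–(7) give
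$$\begin{aligned}
[\eta]&\lesssim D^{-1/8}\sqrt{\mathcal G}+\epsilon[\beta], &
[\alpha]&\lesssim\epsilon_0+[\eta]+D^{-1/2}[\nu]+\epsilon[\beta],\\
[\beta]&\lesssim\epsilon_0+[\alpha]+\epsilon[\beta], &
[\nu]&\lesssim[\eta]+[\beta]+D^{-1/2}[\nu].
\end{aligned}$$
For small $\epsilon$, substitution bounds all four quantities by a constant times
$$\Delta=\epsilon_0+D^{-1/8}\sqrt{\mathcal G}.$$
The second part of Eq. (7) and the Cauchy–Schwarz inequality then give
$$\sum_k\ell_k\lesssim\Delta^2+\sqrt{\mathcal G}\,\Delta\lesssim(\epsilon_0+D^{-1/8})(1+\mathcal G).$$
Summing Eq. (8) gives $\mathcal G\le\Gamma+O(\sum_k\ell_k)$. For small $\epsilon_0$ and large $D$, we conclude that
$$\mathcal G\le2\Gamma,\qquad \Delta\lesssim\epsilon_0+D^{-1/8},\qquad\sum_k\ell_k\lesssim\epsilon_0+D^{-1/8}. \tag{10}$$
Equations (6) and (8) now give the hypotheses of Lemma 2 at step $n+1$. By induction, Eq. (10) holds for the whole flow.

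In particular, $\nu_k\to0$ and $\alpha_k\to0$. The matrix $\rho$ has dimension at most $D^2$, and $\operatorname{Tr}\rho\ge\|\rho\|_2=\|N\|\ge1$. Thus $\delta_k\le D\nu_k\to0$.

Theorem 1 shows that every limit point is a CDL sum, and $\alpha_k\to0$ leaves only one term. By Eq. (9), the lists $j(N_k)$ converge. Their limit is $(\Lambda_D^2)^{\otimes4}$, whose power sums determine $\Lambda_D$. The limit point is therefore unique.

Finally, Eqs. (8)–(10) compare this limit with $j(N_{k_0})$. Let $D\to\infty$ and then $k_0\to\infty$, with $\epsilon_0\to0$. We obtain entrywise convergence to $(\Lambda^2)^{\otimes4}$, together with
$$\limsup_{D\to\infty}\operatorname{Tr}\Lambda_D^2\le\operatorname{Tr}\Lambda^2 .$$
The convergence is therefore in $\ell^1$. Hence $\operatorname{Tr}\Lambda_D^{2m}\to\operatorname{Tr}\Lambda^{2m}$ for every $m\ge1$, which gives the last assertion. ∎

By Appendix B, Theorem 3 applies to every Potts ferromagnet at every temperature above the critical one. It also applies to the Ising ferromagnet at all temperatures in any nonzero field.

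## VI. CRITICAL REGION

Theorem 1 makes no assumption about the correlation length. Reference [7] reports that the rank of $\rho$ collapses to $D$ even at the critical temperature. The theorem shows that such a collapse, if it persists, forces the CDL form and the doubling. It also shows that a finite-dimensional fixed point that is not a CDL sum must discard a strictly positive weight during each period of the iteration.

Without a cutoff, a CDL limit requires $c_n\to0$, so condition (C) is close to necessary. To see this, suppose that $T_k=t_k\hat T_k$ in the normalization $z=1$, where $\hat T_k$ tends to a CDL sum. Then
$$\log t_{k+1}=2\log t_k+o(1),\qquad 2^{-k}\log t_k\to0 .$$
These relations imply $t_k\to1$, and hence $c_n\to0$.

For the critical Ising model, $c_n\to\pi/24$ [21]. Its untruncated flow therefore has no CDL limit. The CDL tensor seen at criticality is produced by the cutoff.

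## VII. CONCLUSIONS AND DISCUSSIONS

We have proved the doubling of the HOTRG spectrum for the algorithm with a fixed finite cutoff. In a single off-critical phase, the limits of infinitely many steps and infinite cutoff commute. The proof uses mirror symmetry and summable Casimir energies, with neither integrability nor a high-temperature expansion.

Some questions remain open. We have given no explicit value of $D_0$ and no rate of convergence at fixed $D$. At exact phase coexistence, Theorem 2 settles the untruncated flow, but for finite $D$ we have only the criterion of Theorem 1. We have also not derived the finite-$D$ critical exponents studied in Refs. [7,22].

## APPENDIX A: PROOF OF LEMMA 2

Error terms for operators are measured in $\|\cdot\|_2$. We also regard a vertex $X$ as a matrix $\hat X$ from its horizontal legs to its vertical legs. Then
$$\tilde J_X=\hat X\hat X^\dagger,\qquad \|\hat X\|_4^2=\|\tilde J_X\|_2,\qquad\|\hat X\hat Y^\dagger\|_2^2=\operatorname{Tr}(J_XJ_Y).$$

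### 1. Preliminary bounds

Since $\operatorname{Tr}\rho\le\Gamma$, we have $\|Q\rho\|_\infty\le\Gamma/D$ and $\nu^2\le\Gamma^2/D$. The normalization gives $1-\alpha^4\le\lambda^4\le1$ and $1-\beta^4\le\lambda'^4\le1$.

Let $\sigma=F^2(1)$ be the top-leg density matrix of $N$. Since $\psi,\varphi\le1$, positivity gives $\rho\ge\psi/2$ and $\sigma\ge\varphi/2$. Also $\|R_F^2(1)\|_2\le\beta\|F(1)\|_2=\beta\|N\|$. Hence
$$\sigma=a\varphi+O(\beta),\qquad \tfrac12\le a\le\Gamma . \tag{A1}$$
Rearranging $E^2$ and $F^2$ gives
$$J_N=\lambda^2\psi\otimes\bar\psi+O(\alpha^2),\qquad\tilde J_N=\lambda'^2\varphi\otimes\bar\varphi+O(\beta^2), \tag{A2}$$
and therefore
$$\|Q\psi Q\|_2\lesssim\eta+\alpha^2,\qquad\chi\lesssim\|Q\psi\|_2^2+\alpha^4 . \tag{A3}$$
Moreover, $\|Q\psi\|_2^2\le\|Q\psi Q\|_\infty\operatorname{Tr}\psi\lesssim1/D$. Thus $\ell$ is small, and so is $\eta\le\sqrt\chi$.

### 2. Proof of Eq. (5)

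Put $X=Q_LN$. Its top and bottom legs both have density matrix $F_X(1)$, and
$$\eta=\|\tilde J_X\|_2,\qquad g=\operatorname{Tr}[\sigma F_X(1)]\ge\tfrac12\operatorname{Tr}[\varphi F_X(1)] .$$
Let $S$ be the spectral projector of $\varphi$ on $[0,s)$, and let $S'=1-S$. Then $\operatorname{rank}S'\le2\Gamma/s$. Split $X=X_1+X_2+X_3$, where
$$X_1=S_{\rm top}X,\qquad X_2=S'_{\rm top}S_{\rm bot}X,\qquad X_3=S'_{\rm top}S'_{\rm bot}X .$$

For $i=1,2$, use $\tilde J_X\le\tilde J_N$ and Eq. (A2). One of the two factors $\varphi$ is bounded by $s$, and the other gives at most $2g$. Thus
$$\|\tilde J_{X_i}\|_2^2\le\operatorname{Tr}(\tilde J_{X_i}\tilde J_N)\le2sg+\beta^2\|\tilde J_{X_i}\|_2 ,$$
so that $\|\tilde J_{X_i}\|_2^2\le4sg+\beta^4$.

For $X_3$ we have $\|X_3\|^2\le2g/s$. To obtain a second bound, close the top and bottom legs of $X$ with unit vectors. Contract these vectors first with the right-hand copy of $M$, which produces a tensor of norm at most $\|M\|$. The left-hand copy, with $Q$ attached, acts on this tensor with operator norm $\|Q\rho\|_\infty^{1/2}$. Summing over a basis of the range of $S'$ on each leg gives
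$$\|X_3\|^2\le(2\Gamma/s)^2\,\Gamma^2/D .$$
Multiplying the two bounds yields $\|\tilde J_{X_3}\|_2^2\le\|X_3\|^4\lesssim g/(s^3D)$. The triangle inequality for $\|\cdot\|_4$, with $s=D^{-1/4}$, proves Eq. (5).

### 3. Proof of Eqs. (8) and (9), and the bound on $\beta_+$

We first work before the final rescaling, and we keep the orientation of the current step. Put $\hat P=P\otimes P$ and $\mathcal P(Y)=\hat PY\hat P$. Then
$$F_+=\mathcal PE_4\mathcal P,\qquad E_{N_+}=(\mathcal PE_4\mathcal P)^2 .$$
Since $0\le E_4(\hat P)\le E_4(1)$,
$$\|N_+\|^2\le\|E_4(\hat P)\|_2^2\le\operatorname{Tr}[\hat PE_4^2(1)]\le\|B\|^2-g\le\|N\|^2-g . \tag{A4}$$
The last inequality uses $F^4\le F^2$. Similarly,
$$\|M_+\|^2\le\|E(P)\|_2^2\le\|E(1)\|_2^2=\|N\|^2 . \tag{A5}$$

Write $E_4=\lambda_4|\psi_4\rangle\langle\psi_4|+R_4$. Equation (2) gives
$$\operatorname{Tr}E_4^2=\operatorname{Tr}F_1^8\le(\operatorname{Tr}F_1^4)^2=(\operatorname{Tr}E^2)^2\le(1+\alpha^2)^2,$$
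$$(1-\beta^4)^2\le\operatorname{Tr}E_4^4=\operatorname{Tr}F^8\le1 .$$
Since $\lambda_4^2\ge\operatorname{Tr}E_4^4/\operatorname{Tr}E_4^2$, it follows that $\|R_4\|_2^2\lesssim\alpha^2+\beta^4$. Compression does not increase singular values, so $\beta_+\lesssim\alpha+\beta^2$.

Next, $\chi=\operatorname{Tr}(F_XF^2)$, whereas
$$\|Q_L^{\rm up}J_B\|_2^2=\operatorname{Tr}(F_XF^6)\le\chi+\eta\|F^6-F^2\|_2\lesssim\ell .$$
The other three positions of $Q$ on the horizontal legs of $B$ give the same value. Let $\Pi$ apply $\hat P$ to both sides of $B$. Then $\|(1-\Pi)J_B\|_2^2\lesssim\ell$.

Because $J_B=\lambda_4^2\psi_4\otimes\bar\psi_4+O(\|R_4\|_2^2)$, we also obtain $\|(1-\mathcal P)\psi_4\|_2^2\lesssim\ell$. Therefore
$$\|J_{N_+}-\Pi J_B\Pi\|_2\le\|E_4(1-\mathcal P)E_4\|_2\le\|(1-\mathcal P)E_4\|_2^2\lesssim\ell .$$

Each eigenvalue of $\Pi J_B\Pi$ is at most the corresponding eigenvalue of $J_B$. Their sums of squares differ by at most $2\|(1-\Pi)J_B\|_2^2\lesssim\ell$. Finally,
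$$\|j(B)-j(N)\|_2\le\|F^4-F^2\|_2\lesssim\beta^2 .$$
These three comparisons prove Eq. (9) before rescaling. They also show that the rescaling factor is $1+O(\ell)$. Thus Eq. (9) and the bound on $\beta_+$ survive the rescaling, and Eqs. (A4) and (A5) give Eq. (8).

### 4. The bound on $\alpha_+$

Let $N_Q$ be $N$ with $Q$ inserted on the bond between its two copies of $M$. Then $\|N_Q\|=\nu$, and the next two-site block is
$$N'=P_LP_R(N-N_Q).$$
Up to rescaling, $E_+=F_{N'}$ and $\rho_+=F_{N'}(1)$.

Put $\mathcal Q(Y)=QYQ$. Since $E_{N_Q}=E\mathcal QE$,
$$\|\hat N_Q\hat N^\dagger\|_2^2=\operatorname{Tr}(\mathcal QE^4)=\eta^2 .$$
Hence $\|F_{N-N_Q}-F^2\|_2\le2\eta+\nu^2$.

The difference $F_{N-N_Q}-F_{N'}$ is the vertical transfer map of $(1-P_LP_R)(N-N_Q)$. As a matrix, this vertex has Schatten 4-norm at most $2\sqrt\eta+\nu$. Combining these estimates gives
$$F_{N'}=|\varphi\rangle\langle\varphi|+O(\eta+\nu^2+\beta^2).$$
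Perturbation theory for an isolated eigenvalue [20] now bounds both $\alpha_+$ and $\|\psi_+-\varphi\|_2$ by $O(\eta+\nu^2+\beta^2)$. This completes Eq. (6).

### 5. Proof of Eq. (7)

The last estimate and Eq. (A1) give $\sigma=a\psi_++O(\kappa)$. Applying Eq. (A3) at the next step, we obtain
$$\|Q_+\sigma Q_+\|_2\lesssim\eta_++\kappa . \tag{A6}$$
The operator inequality $F_{N'}(1)\le2\sigma+2F_{N_Q}(1)$ then gives $\nu_+\lesssim\eta_++\kappa$.

For the second bound, write
$$F_{N'}(1)=\sigma-Y+O(\nu),\qquad Y=F_{(1-P_LP_R)N}(1).$$
We have $0\le Y\le\sigma$ and $Y\le F_{Q_LN}(1)+F_{Q_RN}(1)$. Consequently,
$$\|Y\|_2^2\le\operatorname{Tr}(Y\sigma)\le2g .$$
For positive $Y$, the Cauchy–Schwarz inequality gives
$$\|P_+YQ_+\|_2^2\le\|P_+YP_+\|_2\,\|Q_+YQ_+\|_2\lesssim\sqrt g\,(\eta_++\kappa).$$

The definition of the HOTRG projector gives $P_+\rho_+Q_+=0$. Hence $P_+\sigma Q_+=P_+YQ_++O(\nu)$. Together with Eq. (A6), this yields
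$$\|Q_+\psi_+\|_2^2\lesssim(\eta_++\kappa)^2+\sqrt g\,(\eta_++\kappa)+\nu^2 .$$
Equation (A3) at the next step completes the proof. ∎

## APPENDIX B: POTTS AND ISING MODELS

A ferromagnetic bond matrix can be factored as $uu^{T}$ with $u$ real. The vertex
$$W_{xx'yy'}=\sum_sw_s\,u_{sx}u_{sx'}u_{sy}u_{sy'},$$
with site weights $w_s$, is then mirror symmetric. We recall the standard arguments for the estimate
$$\big|\log Z(w,h)-wh\log z-\log r\big|\le C\,wh\,e^{-\gamma\min(w,h)} . \tag{B1}$$
Letting one side tend to infinity gives $c_n=O(4^ne^{-\gamma2^n})$, and hence (C).

**Potts model.** With coupling $K$ and $p=1-e^{-K}$, the derivative $\partial_K\log Z$ is $1/p$ times the expected number of open random-cluster edges. The probability that a given edge is open lies between its free and wired values in a box of radius $m\asymp\min(w,h)$. Their difference is at most the wired probability that the edge is connected to the boundary of the box [23].

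For $K<K_c$, this probability decays exponentially in $m$ [24]. By monotonicity and finite energy it is $O(pe^{-\gamma m})$, uniformly over all smaller couplings. Integration from $K=0$ gives Eq. (B1) with $r=1$.

The critical point is self-dual [25], so for $K>K_c$ the corresponding bound is $O((1-p)e^{-\gamma m})$. Integration from $K=\infty$, where $Z\sim qe^{2Kwh}$, gives Eq. (B1) with $r=q$.

**Ising model in a field.** Apart from the weight of the aligned configuration, $Z$ is a polynomial of degree $wh$ in the fugacity $t<1$. Its zeros lie on the unit circle [26]. The coefficient of $t^n$ in the logarithm per site is therefore at most $1/n$ in modulus. This coefficient involves only connected clusters of at most $n$ spins, so it is independent of the torus when $\min(w,h)>n+1$. This gives Eq. (B1) with $r=1$.

**The zero-field Ising spectrum.** Take bond weights $e^{Kss'}$. The ring state $\rho=E_h^w(1)$ is even under spin reversal, and only the leading eigenvalue of $E_h^w$ in the even sector survives in the limit [27]. Since $\langle1,E_h^w(1)\rangle$ is bounded, $\rho$ becomes parallel to the leading eigenvector. The squares $\Omega_\mu^2$ are thus asymptotically proportional to its half-ring entanglement spectrum.

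That eigenvector is the ground state of an XY ring [28]. In the conventions of Ref. [14], the anisotropy is $\tanh2K$ and the field is $2/\sinh2K$. The half-ring state and the interval state of the infinite chain are quasi-free. Their correlation matrices differ by exponentially small image terms, so their limiting spectra coincide.

Theorems 3.1 and 3.2 of Ref. [14] give that spectrum. Let $\mathsf q$ be the nome of the modulus $\min(\sinh^22K,\sinh^{-2}2K)$. The result is $\Omega^*\propto\Lambda^2\otimes\Lambda^2$, taken once for $K<K_c$ and twice for $K>K_c$, with
$$\Lambda^4\propto\bigotimes_{n\ge1}\operatorname{diag}(1,\mathsf q^{2n-1})\quad(K<K_c),\qquad
\Lambda^4\propto\bigotimes_{n\ge1}\operatorname{diag}(1,\mathsf q^{2n})\quad(K>K_c).$$
The degeneracies per copy are $1,2,1,2,4,4,5,\dots$ and $1,2,3,6,9,14,\dots$, as observed in Ref. [7].

## REFERENCES

[1] S. R. White, Phys. Rev. Lett. **69**, 2863 (1992).

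[2] R. J. Baxter, *Exactly Solved Models in Statistical Mechanics* (Academic Press, 1982).

[3] I. Peschel, M. Kaulke, and Ö. Legeza, Ann. Phys. (Leipzig) **8**, 153 (1999).

[4] M. Levin and C. P. Nave, Phys. Rev. Lett. **99**, 120601 (2007).

[5] Z. Y. Xie, J. Chen, M. P. Qin, J. W. Zhu, L. P. Yang, and T. Xiang, Phys. Rev. B **86**, 045139 (2012).

[6] Z.-C. Gu and X.-G. Wen, Phys. Rev. B **80**, 155131 (2009).

[7] H. Ueda, K. Okunishi, and T. Nishino, *Doubling of entanglement spectrum in tensor renormalization group*, arXiv:1306.6829.

[8] G. Evenbly and G. Vidal, Phys. Rev. Lett. **115**, 180405 (2015).

[9] T. Kennedy and S. Rychkov, *Tensor RG approach to high-temperature fixed point*, arXiv:2107.11464.

[10] T. Kennedy and S. Rychkov, *Tensor renormalization group at low temperatures: discontinuity fixed point*, arXiv:2210.06669.

[11] N. Ebel, T. Kennedy, and S. Rychkov, *Tensor renormalization group meets computer assistance*, arXiv:2506.03247.

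[12] F. Verstraete, J. I. Cirac, J. I. Latorre, E. Rico, and M. M. Wolf, Phys. Rev. Lett. **94**, 140601 (2005).

[13] J. I. Cirac, D. Pérez-García, N. Schuch, and F. Verstraete, Ann. Phys. **378**, 100 (2017).

[14] F. Franchini, A. R. Its, V. E. Korepin, and L. A. Takhtajan, *Entanglement spectrum for the XY model in one dimension*, arXiv:1002.2931.

[15] OpenAI, *The periodic spin-one Haldane gap*, preprint (2026).

[16] T. Grover, *Extensions of the Haldane gap proof*, arXiv:2611.07400.

[17] S. Bravyi and M. Vyalyi, Quantum Inf. Comput. **5**, 187 (2005).

[18] M.-D. Choi and E. G. Effros, J. Funct. Anal. **24**, 156 (1977).

[19] M. Takesaki, *Theory of Operator Algebras I* (Springer, 1979), Sec. V.2.

[20] R. Bhatia, *Matrix Analysis* (Springer, 1997), Chaps. III and VII.

[21] H. W. J. Blöte, J. L. Cardy, and M. P. Nightingale, Phys. Rev. Lett. **56**, 742 (1986).

[22] A. Ueda and M. Oshikawa, *Finite-size and finite bond dimension effects of tensor network renormalization*, arXiv:2302.06632.

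[23] G. Grimmett, *The Random-Cluster Model* (Springer, 2006).

[24] H. Duminil-Copin, A. Raoufi, and V. Tassion, Ann. of Math. **189**, 75 (2019).

[25] V. Beffara and H. Duminil-Copin, Probab. Theory Relat. Fields **153**, 511 (2012).

[26] T. D. Lee and C. N. Yang, Phys. Rev. **87**, 410 (1952).

[27] B. Kaufman, Phys. Rev. **76**, 1232 (1949).

[28] M. Suzuki, Phys. Lett. A **34**, 94 (1971).
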